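# Light-Ring Kicks: Recoils Linear in the Energy Ratio from Partially Aligned Black-Hole Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recoil of the remnant when a light, ultrarelativistic black hole of energy $E$ is captured by a Kerr black hole of mass $M\gg E$. The hangup-kick formula makes the recoil quadratic in the ratio of the two bodies, and orbital resonances are known to lower the exponent to $3/2$. We show analytically that the exponent can be $1$, the order of the radiated energy itself. The projectile whirls on a photon orbit of small inclination $\iota$ whose azimuthal frequency is twice its polar frequency, which requires a spin $a\simeq0.819M$. If it loses a fraction $f$ of its energy before plunging, the remnant recoils at $V\simeq0.127\,f\iota^2(E/M)\,c$. The linear law needs Lorentz factors with $\ln\gamma\sim(M/E)^{1/2}$. It improves the small-ratio scaling of the largest recoil, but not the record speeds known for comparable masses.

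***Introduction:*** Since the first evolutions of black-hole binaries through merger [1], estimates of the largest gravitational recoil have grown as new configurations were tried. Opposite spins in the orbital plane give "superkicks" of up to about 4000 km/s [2]. Lousto and Zlochower found that tilting these spins toward the orbital angular momentum raises the maximum to nearly 5000 km/s, the "hangup kick" [3]. Eccentricity amplifies superkicks as well [4]. The present record, an extrapolated 28,562 km/s, comes from high-energy collisions of equal masses [5].

Less is known about how the largest recoil depends on the relative size of the holes. Let $M$ be the mass of the larger hole, $E$ the energy of the smaller one in the rest frame of the larger, and $\epsilon=E/M$. For an inspiral, $\epsilon$ is the mass ratio. The general formula of Ref. [3] is proportional to $\epsilon^2$ at small $\epsilon$, as are perturbative results for equatorial inspirals [6]. An energy of order $\epsilon M$ is radiated, but the thrust rotates with the orbit and cancels until the last cycle. Hirata [7] showed that the thrust stops rotating at a resonance between the azimuthal and polar motions, and obtained $V\propto\epsilon^{3/2}$. Van de Meent [8] found the same power for eccentric orbits. This is the strongest scaling in the literature, while the radiated energy would allow $V\propto\epsilon$.

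In this Letter we close that gap by placing Hirata's resonance on a photon orbit. There a projectile of Lorentz factor $\gamma$ emits geodesic synchrotron radiation [9], with a power proportional to $\ln\gamma$ [10]. The coefficient of the logarithm was recently found for equatorial orbits [11,12], which have no mean thrust. We show that on inclined orbits the logarithm enhances the thrust but not the drift away from resonance. A fixed fraction of the projectile's energy can then be radiated before the thrust turns.

***Perturbative Calculations:*** We set $G=c=M=1$. The projectile is nonspinning, with rest mass $E/\gamma$ and $\gamma\gg1$. Without radiation reaction it follows a null geodesic, up to terms $O(\gamma^{-2})$. Let $\xi$ and $\mathcal Q$ be its axial angular momentum and Carter constant, divided by $E$ and $E^2$. With $z=\cos\theta$, $\Delta=r^2-2r+a^2$, and primes denoting derivatives in Mino time $\lambda$ [13],

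$$
\begin{aligned}
r'^2&=R(r)=(r^2+a^2-a\xi)^2-\Delta\,[\mathcal Q+(\xi-a)^2],\\
z'^2&=\mathcal Q-(\mathcal Q+\xi^2-a^2)z^2-a^2z^4,\\
\phi'&=\frac{\xi}{1-z^2}+w(r),\qquad w=\frac{a(2r-a\xi)}{\Delta}.
\end{aligned}\tag{1}
$$

A spherical photon orbit is a double root $r_0$ of $R$, so that $R=(r-r_0)^2(r^2+2r_0r-a^2\mathcal Q/r_0^2)$. We define the inclination by $\sin\iota=\max z$ and consider prograde orbits with small $\iota$. Then $R>0$ on both sides of $r_0$, down to the horizon and out to infinity. Rays with the same $\xi$ and $\mathcal Q$ depart as $r-r_0\propto e^{\sigma\lambda}$, with $\sigma^2=3r_0^2-a^2\mathcal Q/r_0^2$.

On the orbit, $z$ depends on a phase $\chi$ that advances at a constant rate $\Upsilon_\theta$. The azimuth is the sum of a phase $\bar\phi$, with constant rate $\Upsilon_\phi$, and a function of $\chi$ of period $\pi$. At $\iota=0$,

$$
\begin{gathered}
a=\tfrac12\sqrt{r_0}\,(3-r_0),\qquad \xi=\tfrac12\sqrt{r_0}\,(3+r_0),\\
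\Upsilon_\theta=\sigma=\sqrt3\,r_0,\qquad \Upsilon_\phi=\frac{2r_0^{3/2}}{r_0-1},\qquad t'=r_0^2\,\frac{r_0+3}{r_0-1}.
\end{gathered}\tag{2}
$$

The condition $\Upsilon_\phi=2\Upsilon_\theta$ becomes $3(r_0-1)^2=r_0$, which gives

$$
r_0=\frac{7+\sqrt{13}}6=1.7676,\qquad a=0.8192 .\tag{3}
$$

The frequency ratio is smooth in $a$ and $\iota^2$, and its $a$-derivative is nonzero there. Every small $\iota$ therefore has a resonant spin $a=0.8192+O(\iota^2)$, at which the angle $\psi=\bar\phi-2\chi$ is constant.

We send the projectile from infinity toward such an orbit, just on the capture side of the threshold. The orbit has one unstable mode. By tuning the impact parameter one can prescribe the time $T$ spent whirling before the plunge, also in the presence of radiation reaction [14].

Waves of frequency $k\gg1$ form within a distance $k^{-1/2}$ of the orbit. Up to relative corrections $O(k^{-1/2})$, the metric there is its Penrose limit [15],

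$$
ds^2=-2\,du\,dv+K_{ij}(u)x^ix^j\,du^2+dx^idx^i .\tag{4}
$$

Here $du=(r_0^2+a^2z^2)\,d\lambda$, so that $-p_v$ is the Killing energy. In a parallel frame the symmetric traceless tidal matrix is given by $K_{11}+iK_{12}=3[\mathcal Q+(\xi-a)^2]/(r_0+iaz)^5$, which is periodic in $u$. The projectile moves along $x=0$, $v=u/(2\gamma^2)$.

In the transverse-traceless gauge with $h_{v\mu}=0$, the polarizations $h_{11}=-h_{22}$ and $h_{12}$ obey the scalar wave equation, and $\partial_v^2h_{uu}=\partial_i\partial_jh_{ij}$ [16]. Dividing the polarizations by $\sqrt{16\pi}$ gives canonically normalized fields. Their modes are $e^{-ikv}\Phi(u,y)/\sqrt{4\pi}$, where $y=\sqrt k\,x$, $\Phi$ has unit norm in $y$, and

$$
i\partial_u\Phi=-\tfrac12\left(\nabla_y^2+K_{ij}y^iy^j\right)\Phi .\tag{5}
$$

The projectile couples to the field through $\frac E2\int h_{uu}\,du$. The amplitude of a mode is thus $E/k$ times the integral below, and

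$$
\frac{dE_{\rm rad}}{d\ln k}=E^2\sum_{D,\Phi}\left|\int du\;e^{-iku/(2\gamma^2)}\,D\Phi(u,0)\right|^2,\tag{6}
$$

where $D$ is $\partial_1^2-\partial_2^2$ or $2\partial_1\partial_2$, acting on $y$.

For $k\ll\gamma^2$ the right side is independent of $k$, and for $k\gg\gamma^2$ the oscillating factor suppresses it. Each of the $\Lambda=\ln\gamma^2$ e-folds of frequency therefore carries the same power. The problem is even under $x\to-x$, so half of this power leaves on each side of $r_0$. The mean fluxes to infinity and into the horizon have the form

$$
\dot E_{\infty,H}=[A\Lambda+O(1)]\,E^2 .\tag{7}
$$

At $\iota=0$ we have $K=\mu^2\,{\rm diag}(1,-1)$ with $\mu=\sqrt3/r_0$. Equation (5) separates into an oscillator, with normalized Hermite functions $\mathcal H_n$, and an inverted oscillator, whose energy must be $-(n+\frac12)\mu$. At the origin $(\partial_1^2-\partial_2^2)\Phi=2\mu(2n+1)\Phi$. Inserting the parabolic-cylinder densities of states, the sum in Eq. (6) grows by $8\pi\mu^2S$ per unit $u$, where

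$$
\begin{aligned}
S={}&\sum_{n\ \rm even}(2n+1)^2\,\mathcal H_n(0)^2\,\frac{e^{-\pi\nu_n}|\Gamma(\frac14+i\nu_n)|^2}{4\pi^2}
+\sum_{n\ \rm odd}\left(\frac{d\mathcal H_n}{dy}(0)\right)^2\frac{e^{-\pi\nu_n}|\Gamma(\frac34+i\nu_n)|^2}{\pi^2}\\
={}&0.03977+0.00540+0.00039+\dots=0.04559
\end{aligned}
$$

and $\nu_n=(2n+1)/4$. With Eq. (2) this gives

$$
A\big|_{\iota=0}=12\pi S\,\frac{r_0-1}{r_0^2(r_0+3)},\tag{8}
$$

which is $0.06365$ at $a=0$ and $0.0886$ at the resonance. Equation (8) agrees, for every spin, with the result that Barausse derived from the Teukolsky equation and checked numerically [11]. This tests our reduction to a plane wave.

We also need $A>0$ for inclined orbits. Let $\mathcal U$ be the propagator of Eq. (5), and split the source into periods with a smooth partition of unity made of translates of $b(u)$. One period creates the state $\Psi=\int b(u)\,\mathcal U(0,u)\,D\delta^2(y)\,du$. Over short intervals, a propagated delta function has a quadratic phase whose $u$-derivative is definite and of order $|y|^2$. Repeated integration by parts then shows that $\Psi$ is a Schwartz function that depends continuously on $K$.

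The sum in Eq. (6), per period, equals $\sum_D\sum_{n\in\mathbb Z}\langle\Psi,\mathcal M^n\Psi\rangle$, where $\mathcal M$ propagates over one period. The operator $\mathcal M^n$ represents a linear symplectic map of norm at least $e^{|n|s}$, with $s=2\pi\sigma/\Upsilon_\theta$. Factoring that map into two rotations and a dilation bounds the $n$th term by $Ce^{-|n|s/2}$, uniformly for small $\iota$. Hence $A$ is continuous in $\iota$, and is positive on a finite interval of inclinations.

***Results and Analysis:*** In Ref. [7] the resonant recoil is the mean thrust $F$ multiplied by the time $|\ddot\psi|^{-1/2}$ for which it keeps its direction. With $F\sim\epsilon^2$ and $\ddot\psi\sim\epsilon$, this gives $V\sim\epsilon^{3/2}$. We now compute $F$ and bound $\ddot\psi$ on the photon orbit.

Let $Y=r-r_0>0$. Once a wave has spread to $Y\gg k^{-1/2}$, geometric optics applies, and we match it to exact Kerr rays while $Y\ll k^{-1/3}$. These rays started within $k^{-1/2}$ of the projectile in position and direction, and only their unstable component has grown exponentially. Up to errors that fall as a power of $k$, they are the outgoing rays that share the projectile's $\xi$, $\mathcal Q$ and initial phases.

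The equation for $z$ in (1) does not involve $r$. Along such a ray, $\theta(\lambda)$ is therefore the same function as on the orbit, and $\phi(\lambda)$ differs by $\int[w(r)-w(r_0)]\,d\lambda$. The ray reaches infinity at the finite Mino time

$$
\lambda_\infty=\lambda-\sigma^{-1}\ln Y+{\rm const}+O(Y).\tag{9}
$$

(This logarithm also governs photon-ring images [17].) By then the azimuthal offset has converged to $\phi_c=\int_{r_0}^\infty[w(r)-w(r_0)]R^{-1/2}dr$, which is the same for all rays. Each ray thus escapes toward the angular position that the orbit itself has at $\lambda_\infty$, rotated by $\phi_c$.

It remains to find how the energy is distributed in $\lambda_\infty$. Equation (5) does not contain $k$, so the energy crossing $Y$ per unit $\lambda$ and $\ln k$ depends on $k$ and $Y$ only through $\sqrt k\,Y$. This flux is constant along the rays $Y\propto e^{\sigma\lambda}$, and so has the form $j(\lambda-\sigma^{-1}\ln(\sqrt k\,Y))$. Like the retarded solution, $j$ has the period of the orbit. By Eq. (9),

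$$
\frac{dE_\infty}{d\lambda_\infty}=\int_0^\Lambda j\!\left(\lambda_\infty-\frac{\ln k}{2\sigma}+{\rm const}\right)d\ln k+O(E^2)=\Lambda\langle j\rangle+O(E^2).\tag{10}
$$

Whatever the shape of $j$, the logarithmic part of the flux is uniform in $\lambda_\infty$. The radiation pattern on the sky is a rotated copy of the orbit, weighted by Mino time.

The mean direction of emission is then the orbital average of $(\sin\theta\,e^{i\phi},\,z)$, rotated by $\phi_c$. The average of $z$ vanishes. For small $\iota$, Eq. (1) gives

$$
z\simeq\iota\sin\chi,\qquad \phi\simeq\bar\phi-\frac{\xi\iota^2}{4\Upsilon_\theta}\sin2\chi,
$$

so that

$$
\sin\theta\,e^{i\phi}=e^{i\bar\phi}\left[1-\frac{\iota^2}4+\frac{\iota^2}4\left(\cos2\chi-\frac{i\xi}{\Upsilon_\theta}\sin2\chi\right)+O(\iota^4)\right].
$$

On resonance only the harmonic $e^{i(\bar\phi-2\chi)}=e^{i\psi}$ survives the average. Equations (2) and (3) give $\xi/\Upsilon_\theta=(2\sqrt{13}-1)/6$, and the mean momentum flux is

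$$
\begin{gathered}
F_x+iF_y=\kappa\,A\Lambda E^2\,e^{i(\psi+\phi_c)}+O(E^2),\\
\kappa=\frac{\iota^2}8\left(1+\frac{\xi}{\Upsilon_\theta}\right)+O(\iota^4)=\frac{5+2\sqrt{13}}{48}\,\iota^2+O(\iota^4).
\end{gathered}\tag{11}
$$

The thrust is perpendicular to the spin and vanishes for exact alignment.

We turn to the backreaction. The field in one e-fold around $k$ varies over $x\sim k^{-1/2}$ and $v\sim k^{-1}$. The scale covariance of Eqs. (5) and (6) gives $h_{ij}\sim\epsilon$, and the gauge conditions then give $h_{ui}\sim\epsilon k^{-1/2}$ and $h_{uu}\sim\epsilon/k$. The projectile follows a geodesic of the metric corrected by the regular part of this field [18]. One e-fold contributes at most

$$
\underbrace{h_{uu}\sim\frac{\epsilon}{k}}_{\rm speed},\qquad
\underbrace{\partial_ih_{uu}\sim\frac{\epsilon}{\sqrt k}}_{\rm deflection},\qquad
\underbrace{\partial_vh_{uu}\sim\epsilon}_{\rm drag},\qquad
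\underbrace{\partial_i\partial_jh_{uu}\sim\epsilon}_{\rm tide}.\tag{12}
$$

The drag adds up to the logarithm in Eq. (7), but the sums of the first two terms over e-folds converge. High frequencies are emitted along the direction of motion, so they reduce the energy without moving the projectile to a different photon orbit. Hence $\dot\iota=O(\epsilon)$, and the frequencies differ from their geodesic values by $O(\epsilon)$, with no factor $\Lambda$. The latter estimate is consistent with self-force data near the Schwarzschild light ring [19].

The ratio $\Upsilon_\phi/\Upsilon_\theta$ is even in $\iota$, so the change of inclination makes it drift at a rate $O(\epsilon\iota)$. The decay of the $O(\epsilon)$ frequency shift and absorption by the large hole add $O(\epsilon^2\Lambda)$. The rest-mass terms add $O(\epsilon\Lambda\gamma^{-2})$. At the resonant spin, the orbit-averaged angle therefore obeys

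$$
\dot\psi(0)=O(\epsilon+\gamma^{-2}),\qquad |\ddot\psi|\lesssim\epsilon\,(\iota+\epsilon\Lambda+\Lambda\gamma^{-2}).\tag{13}
$$

For fixed large $\gamma$ and $\epsilon\to0$, first-order self-force theory applies directly. The thrust (11) keeps its direction for a time at least of order $\epsilon^{-1/2}$, and we obtain $V\gtrsim\epsilon^{3/2}\ln\gamma$.

To go further we let $\Lambda$ grow as $\epsilon\to0$, which requires estimates of the nonlinear terms. By Eq. (9), a wave of frequency $k$ takes a time of order $\ln k$ to leave the orbit. The projectile is thus accompanied by a halo of waves with energy of order $\epsilon^2\Lambda^2$. This is a fraction

$$
\beta=\epsilon\Lambda^2
$$

of its own energy, and we require $\beta\ll1$. There are three kinds of correction.

(i) *Low frequencies act on high ones.* In an expansion about Kerr they shift the phase of a wave by $\epsilon k$ per unit time, which can be large. At $k\sim\gamma^2$ this is the parameter $\epsilon\gamma^2$ of Ref. [20]. By the equivalence principle, however, they displace the projectile and its waves together. We therefore treat each e-fold in the metric that includes all lower ones, using Fermi coordinates about the corrected worldline. Only the tide in Eq. (12) then remains. It changes $K_{ij}$ by at most $O(\epsilon\Lambda)$, and over a residence time it changes the stretching of a wave by a factor $1+O(\beta)$. Couplings between comparable frequencies are $O(\epsilon)$.

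(ii) *High frequencies act on low ones* through their stress-energy. This modifies the source in Eq. (6) by at most the halo fraction $\beta$. The drag on the halo during its residence is of the same relative order.

(iii) *The projectile has a finite size.* In its rest frame, the shortest emitted wavelength and the background curvature radius are both of order $1/\gamma$. This exceeds its mass by a factor $1/\epsilon$, so it is pointlike over the whole spectrum.

Each further order brings one factor $\epsilon$, at most one sum over e-folds, and at most one residence time. The rates and delays therefore change by relative amounts $O(\beta)$ that vary slowly with $\ln k$ and $t$. Such changes preserve the equal split in Eq. (7), which rests on the symmetry $x\to-x$. They also preserve the uniformity in Eq. (10), which needs only a slowly varying weight in the integral.

We can now integrate the thrust. Equation (7) gives $\dot E\simeq-2A\Lambda E^2$. We tune the impact parameter so that the projectile plunges after losing a fixed fraction $f<1$ of its energy, at

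$$
T\simeq\frac{f}{2A\Lambda\epsilon\,(1-f)} .
$$

The energy that reaches infinity is $f\epsilon/2$, less the $O(\beta\epsilon)$ share of the halo that is swallowed with the projectile. By Eq. (13), $\psi$ changes by $O(\iota f^2/\beta)+O(1/\Lambda)$ during this time.

The approach, the plunge and the oscillating part of the thrust each contribute about one orbit's worth of momentum, $O(\epsilon^2\Lambda)$. The remainder in Eq. (11) contributes $O(\epsilon^2T)$. Passing to the initial center-of-momentum frame changes the recoil by $O(\epsilon^2)$. At fixed $\beta$, all of these are $O(\epsilon/\Lambda)$, and so

$$
V=\tfrac12 f\kappa\,\epsilon\left[1+O\!\left(\frac\beta f\right)+O\!\left(\frac{\iota f^2}{\beta}\right)\right]+O\!\left(\frac\epsilon\Lambda\right).\tag{14}
$$

Now fix $\iota$, $f$ and $\beta$, with $\iota f^2\ll\beta\ll f$, and let $\epsilon\to0$ with $\gamma=\exp(\frac12\sqrt{\beta/\epsilon})$. The last term becomes negligible and the bracket stays close to one. This is our main result:

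$$
\boxed{\,V\simeq\frac{5+2\sqrt{13}}{96}\,f\iota^2\,\frac EM=0.127\,f\iota^2\,\frac EM\,}\tag{15}
$$

The coefficient $A$ has dropped out, since it only sets the duration of the whirl. For $\iota\ll\beta$, the fraction $f$ may be close to one. Table I compares Eq. (15) with the earlier scalings.

The linear law has some margin. Even if the entire halo energy $\beta\epsilon$ were counted as an error, the choice $f=\iota^2$ and $\beta=\iota^{9/2}$, with $\iota$ small, would leave $V\simeq0.127\,\iota^4\epsilon$. Also, for $\ln\gamma=\epsilon^{-p}$ with $0<p<1/2$, the nonlinear terms vanish in the limit and $V\gtrsim\epsilon^{3/2-p}$. This already exceeds the known power.

**Table I.** Recoil in the limit $\epsilon\to0$. The last two rows are derived here.

| Configuration | $V$ |
|---|---|
| Quasicircular merger, including hangup kicks [3,6] | $\propto\epsilon^2$ |
| Inspiral through a resonance [7,8] | $\propto\epsilon^{3/2}$ |
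| Resonant photon orbit, fixed large $\gamma$ | $\gtrsim\epsilon^{3/2}\ln\gamma$ |
| Resonant photon orbit, $\ln\gamma\propto\epsilon^{-1/2}$ | $\simeq0.127\,f\iota^2\epsilon$ |

***Astrophysical Implications:*** Equation (15) requires exponentially large boosts and an exponentially fine choice of impact parameter. It does not alter the recoil probabilities computed in Ref. [3] for accreting binaries. It does constrain formulas meant to cover all two-body mergers, which cannot take the form of $\epsilon^2$, or even $\epsilon^{3/2}$, times a bounded function of the other parameters.

The resonance also needs less spin on a photon orbit than in a circular inspiral, $0.82$ against $0.968$ [7]. It is more efficient too. At $\iota=20^\circ$, the leading term of Eq. (11) gives a momentum-to-energy ratio of about $0.03$, against $0.006$ in the example of Ref. [7].

***Conclusions and Discussion:*** We found that partial spin/orbit alignment can make the recoil of a black-hole merger first order in the energy ratio. On a resonant photon orbit, the radiation copies the lopsided shape of the orbit onto the sky. The logarithmically many high frequencies drain the projectile's energy without detuning the resonance. Since the radiated momentum cannot exceed the radiated energy, the exponent cannot be improved further, unless a light projectile could extract from the spin of the large hole an energy arbitrarily greater than its own.

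The result has two limitations. First, it is an asymptotic derivation. The leading term is computed, while the nonlinear corrections are estimated by power counting, so it is not a mathematical theorem about the Einstein equations. Second, it holds for $E\ll M$, and gives no speed above the 5000 km/s of Ref. [3] or the 28,562 km/s of Ref. [5]. The search in Ref. [5] kept the masses equal and the spins in the orbital plane. Whether partial alignment and unequal masses raise that record is a question for numerical relativity, which has begun to find efficient emission of trapped radiation at large boosts [21].
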